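\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\title{Clique density and monotone paths without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brada\v{c}, Liu, Wu and Xu asked for the least $r=g(k)$ such that positive $K_r$-density in the complement of an $n$-vertex ordered graph with no induced monotone $P_{2k}$ forces a biclique of size $\Omega(n/\log n)$ in that complement. They proved that $\floor{k^2/4}<g(k)\le (k^2-k+2)/2$. We give a short proof of both bounds.
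\begin{itemize}
\item The upper bound is proved from scratch by elementary counting, without the regularity lemma. The proof gives the exact value $g(k)=\floor{k^2/4}+1$, first obtained by Hu, Lyu and Yang, and a biclique whose size depends polynomially on the density.
\item The lower bound is realised on a grid, so no spherical geometry is needed.
\end{itemize}
\end{abstract}

\section{Introduction}
\subsection{Overview}
Write $\varrho_r(G)$ for the proportion of $r$-subsets of $V(G)$ that are cliques, and $K_2[m]$ for the \emph{biclique of size $m$}, which has $m$ vertices on each side. By a theorem of Nikiforov~\cite{Nik}, an $n$-vertex graph with $\varrho_r$ bounded away from zero contains a blowup of $K_r$ of logarithmic size. Structured graphs can contain much larger blowups. For example, Fox, Pach and T\'oth~\cite{FPT} found a biclique of size $\Omega(n/\log n)$ in every dense incomparability graph, and a construction of Fox~\cite{Fox} shows that this order of magnitude is the right one.

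Pach and Tomon~\cite{PT} extended this phenomenon to \emph{ordered graphs}, that is, graphs whose vertex set is linearly ordered. An \emph{induced monotone $P_k$} is a sequence of $k$ vertices, in increasing order, in which exactly the consecutive pairs are adjacent. They showed that if $G$ has no induced monotone $P_k$ and its maximum degree is a small enough fraction of $n$, then $\overline G$ contains a biclique of size $\Omega(n/\log n)$.

Brada\v{c}, Liu, Wu and Xu~\cite{BLWX} replaced the degree condition by a clique density condition. Let $g(k)$ be the least $r$ for which the following holds: for each $\eps>0$ there is $c>0$ such that, whenever an $n$-vertex ordered graph $G$ has no induced monotone $P_{2k}$ and $\varrho_r(\overline G)>\eps$, its complement contains $K_2[cn/\log n]$. Their main result is that $g$ is quadratic.

\begin{theorem}[Brada\v{c}--Liu--Wu--Xu~\cite{BLWX}]\label{thm:old}
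If $k\ge3$, then $\floor{k^2/4}<g(k)\le (k^2-k+2)/2$. The lower bound is witnessed by graphs that have no induced monotone $P_{2k-1}$ and whose complements have no biclique of size $n/e^{o(\sqrt{\log n/\log\log n})}$.
\end{theorem}

Their proof of the upper bound applies Szemer\'edi's regularity lemma at two scales and invokes the Pach--Tomon theorem. It then embeds the path along a topological ordering of a ``dependency digraph'', which a Ramsey argument allows them to take acyclic. Hu, Lyu and Yang~\cite{HLY} solved this Ramsey problem exactly and, using the embedding theorem of~\cite{BLWX}, deduced that $g(k)=\floor{k^2/4}+1$. The lower bound in~\cite{BLWX} rests on equal-measure partitions of a sphere and several estimates for spherical caps.

\subsection{Our contributions}
We give a direct proof of the following statement.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $r=\floor{k^2/4}+1$. There are $C,\eta>0$, depending only on $k$, with the following properties.
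\begin{enumerate}
\item[\textup{(i)}] Let $0<\eps\le 1/2$. If an $n$-vertex ordered graph $G$ has no induced monotone $P_{2k}$ and $\varrho_r(\overline G)>\eps$, then $\overline G$ contains a biclique of size at least $\eps^Cn/\log n$.
\item[\textup{(ii)}] For all large $n$, some $n$-vertex ordered graph $G$ has no induced monotone $P_{2k-1}$, satisfies $\varrho_{r-1}(\overline G)\ge\eta$, and has no biclique of size $n\exp\big(-\frac19\sqrt{\log n/\log\log n}\big)$ in $\overline G$.
\end{enumerate}
\end{theorem}

Since $\varrho_r$ is nonincreasing in $r$ and $\floor{k^2/4}+1\le(k^2-k+2)/2$, this contains Theorem~\ref{thm:old} as well as the exact value of $g(k)$. The polynomial dependence on $\eps$ appears to be new. Part (i) uses no outside result, and part (ii) uses only Gaussian concentration and the central limit theorem.

The new idea is to replace the regular partition by a \emph{maximal pattern}. We start from an independent $r$-set and keep attaching edges that link two of its vertices, for as long as $G$ has many induced copies of the resulting pattern. When we stop, we fix one copy. Each linked pair then comes with an actual edge of $G$, ready to be used in the path, so these pairs need no embedding argument. Each unlinked pair is sparse by maximality, and a single left-to-right pass supplies the missing edges.

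Several ingredients come from earlier work. From~\cite{BLWX} we keep the plan of using two path vertices from each of $k$ clusters, the use of the missing biclique to cross sparse pairs, and the block layout of the construction, which builds on the Bollob\'as--Erd\H{o}s graph~\cite{BE}. Lemma~\ref{lem:degree} is a form of the Pach--Tomon theorem. We reprove it with their halving trick and a path argument in the style of Gy\'arf\'as~\cite{Gya}. The count in Lemma~\ref{lem:double} follows the substitution argument of Alon, Pach and Solymosi~\cite{APS}. The set constructed in Lemma~\ref{lem:ramsey} is that of Hu, Lyu and Yang~\cite{HLY}, but the property we need from it is quicker to check than acyclicity.

\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:tools} contains three lemmas. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, and Section~\ref{sec:remarks} closes with a question.

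\section{Tools and auxiliary results}\label{sec:tools}
An \emph{increasing path} is a path, not necessarily induced, whose vertices appear in increasing order. A single vertex counts as one. In the next two lemmas, $G$ is an ordered graph on $n\ge 2$ vertices with no induced monotone $P_{2k}$, and $\overline G$ contains no $K_2[m]$. Thus any two disjoint sets of at least $m$ vertices are joined by an edge. Put $\lambda=2m\ceil{\log_2n}$.

\begin{lemma}\label{lem:degree}
If $s\ge\lambda$ and $U\subseteq V(G)$ has at least $6ks$ vertices, then some vertex of $U$ has more than $s$ later neighbours in $U$.
\end{lemma}
\begin{proof}
Let $R(S,T)$ be the set of vertices of $T$ reached by an increasing path that starts in $S$ and has all its other vertices in $T$. We first show that
\begin{equation}\label{eq:halve}
\text{every nonempty $S$ has a vertex $x$ with } |R(\{x\},T)|\ge|R(S,T)|-\lambda .
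\end{equation}
By repeated halving, it suffices to show that when $S$ is split in two, one half $S'$ satisfies $|R(S',T)|\ge|R(S,T)|-2m$. We may assume that $|R(S,T)|\ge2m$. Let $I$ consist of the first $2m$ vertices of $R(S,T)$. One half $S'$ reaches at least $m$ vertices of $I$. A vertex of $T\setminus R(S',T)$ that comes after $I$ is adjacent to none of these, so there are fewer than $m$ such vertices. This proves~\eqref{eq:halve}.

Suppose the lemma fails, and put $S_1=T_1=U$. Given $S_i$ and $T_i\neq\emptyset$ with $R(S_i,T_i)=T_i$, choose $x_i\in S_i$ by~\eqref{eq:halve}. Split $R(\{x_i\},T_i)\setminus\{x_i\}$ into the set $S_{i+1}$ of neighbours of $x_i$ and the set $T_{i+1}$ of non-neighbours. Then $|T_{i+1}|\ge|T_i|-\lambda-1-s\ge|T_i|-3s$. Following each path from its last vertex in $S_{i+1}$ shows that $R(S_{i+1},T_{i+1})=T_{i+1}$. As $|U|\ge6ks$, we obtain $x_1<\dots<x_{2k}$. This is an induced monotone path, since $x_{i+1}\in S_{i+1}$ and $x_j\in T_{i+1}$ for $j\ge i+2$, a contradiction.
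\end{proof}

For an ordered graph $F$, let $\tau(F)$ be the number of copies of $F$ in $G$ divided by $n^{|F|}$. Copies are always induced and order-preserving. To \emph{double} a vertex $v$ of $F$ is to replace it by two consecutive adjacent vertices, each joined to the neighbours of $v$.

\begin{lemma}\label{lem:double}
Let $\delta\le1/(24k)$ and $\lambda\le\delta^2n$. If $\tau(F)\ge\delta>0$ and $F'$ arises from $F$ by doubling a vertex, then $\tau(F')\ge\delta^3$.
\end{lemma}
\begin{proof}
Let $v$ be the doubled vertex, $h=|F|$ and $s=\delta n/(12k)\ge\lambda$. For a copy of $F-v$, let $U$ be the set of vertices that can play the role of $v$. By Lemma~\ref{lem:degree}, fewer than $6ks$ vertices of $U$ have at most $s$ later neighbours in $U$. So $U$ spans at least $s(|U|-6ks)$ edges, and each gives a copy of $F'$. Summing over the at most $n^{h-1}$ copies of $F-v$, we find at least $s(\delta n^h-6ksn^{h-1})=\delta^2n^{h+1}/(24k)$ copies of $F'$.
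\end{proof}

The lower bound uses the following classical form of Gaussian concentration.

\begin{lemma}[Maurey~\cite{Mau}; see also {\cite[Lecture 8]{Ball}}]\label{lem:gauss}
Let $\mu$ be the standard Gaussian measure on $\mathbb R^d$. If measurable sets $A,B$ are at Euclidean distance at least $D\ge 0$, then $\mu(A)\mu(B)\le e^{-D^2/4}$.
\end{lemma}

\section{Upper bound for Theorem~\ref{thm:main}}\label{sec:upper}
\subsection{A Ramsey lemma}
Let $H$ be a graph on $[r]$ and let $J\subseteq[r]$. A \emph{gap} of $J$ is a pair of consecutive elements of $J$ that are not adjacent in $H$.

\begin{lemma}\label{lem:ramsey}
If $r>k^2/4$, then there is $J\subseteq [r]$ with $|J|\ge k$ such that every gap of $J$ contains an element with no later neighbour in the union of the gaps.
\end{lemma}
\begin{proof}
Let $\ell(j)$ be the largest number of vertices on an increasing path of $H$ starting at $j$. Note that $\ell(i)>\ell(j)$ for every edge $ij$ with $i<j$. Take a longest increasing path $p_L<\dots<p_1$, so that $\ell(p_a)=a$ for all $a$. Let $W=\ell^{-1}(h)$ be a largest level set of $\ell$. Then $L|W|\ge r>k^2/4$, and hence $L+|W|>k$.

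Put $J_0=\{p_L,\dots,p_{h+1}\}\cup W$. Its last element is $\max W$, because $p_h\in W$. Form $J$ by adding to $J_0$ an increasing path on $h$ vertices that starts at $\max W$. Then $|J|=L+|W|-1\ge k$. Every gap lies in $J_0$, and it meets $W$ because successive $p_a$ are adjacent. Finally, $\ell\ge h$ on $J_0$, so no element of $W$ has a later neighbour in $J_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(i)}
Set
\[
\delta_0=\frac{\eps}{24k\,r^r},\qquad \delta_{q+1}=\delta_q^{\,6\cdot3^{4r}},\qquad c=\frac1{12}\,\delta_{\binom r2+1},\qquad m=\ceil{cn/\log n}.
\]
Then $c\ge\eps^C$ for some $C=C(k)$. Suppose that $\overline G$ contains no $K_2[m]$. As $\overline G$ has an edge, $m\ge2$. Therefore $m\le2cn/\log n$, and so $\lambda\le12cn\le\delta_{q+1}n$ for all $q\le\binom r2$.

\medskip
\noindent\textbf{Step 1. Choosing a maximal pattern.}
For a graph $H$ on $[r]$, an \emph{$H$-frame} is an ordered graph that consists of $r$ consecutive cliques, its \emph{parts}, and has the following vertices.
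\begin{itemize}
\item The $j$th part has a \emph{centre} $v_j$.
\item For each edge $ij$ of $H$ with $i<j$, there is a vertex $x_{ij}>v_i$ in the $i$th part and a vertex $y_{ij}<v_j$ in the $j$th part.
\end{itemize}
These $r+2e(H)$ vertices are distinct, and the edges between different parts are exactly the \emph{links} $x_{ij}y_{ij}$.

When $H$ has no edges, the frame is an independent $r$-set, and its density $\tau$ is at least $\eps r^{-r}\ge\delta_0$. So we may choose $H$, with $q=e(H)$ as large as possible, such that some $H$-frame $F$ has $\tau(F)\ge\delta_q$.

\medskip
\noindent\textbf{Step 2. Fixing a copy.}
Double vertices of $F$ a total of $4r$ times, so that the $j$th centre becomes five vertices
\[
a_j<y_j<v_j<x_j<b_j .
\]
By Lemma~\ref{lem:double}, the resulting graph $F^*$ has $\tau(F^*)\ge\gamma:=\delta_q^{3^{4r}}$. Note that $\delta_{q+1}=\gamma^6$, that $m\le\gamma^2n$, and that $\gamma\le4^{-r}/(8r)$.

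A \emph{skeleton} is a copy in $G$ of $F^*-\{y_1,x_1,\dots,y_r,x_r\}$. It has $h=3r+2q$ vertices. An \emph{extension} of a skeleton is a tuple $(y_1,x_1,\dots,y_r,x_r)$ that completes it to a copy of $F^*$. Given a skeleton, let $B_j$ be the set of vertices of $G$ between $a_j$ and $b_j$ whose neighbourhood in the skeleton is exactly its $j$th part. The entries $y_j$ and $x_j$ of every extension lie in $B_j$.

\begin{claim}\label{cl:skeleton}
Some skeleton has at least $\gamma n^{2r}/2$ extensions and satisfies $\sum_{i<j,\ ij\notin E(H)}e(B_i,B_j)\le\gamma^4n^2$.
\end{claim}
\begin{poc}
Fix $i<j$ with $ij\notin E(H)$. Take a skeleton and an edge $xy$ with $x\in B_i$ and $y\in B_j$. From each triple $a_l,v_l,b_l$ keep just one vertex as the centre: keep $a_i$, keep $b_j$, and keep $v_l$ for $l\ne i,j$. Together with $xy$ and the old links, these centres form a copy of an $(H+ij)$-frame, which depends only on $F$, $i$ and $j$. By the maximality of $q$, this frame has density less than $\gamma^6$. Only $2r$ vertices were deleted, so the sum of $e(B_i,B_j)$ over all skeletons is at most $\gamma^6n^{h+2}$.

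Since $\tau(F^*)\ge\gamma$, at least $\gamma n^h/2$ skeletons have at least $\gamma n^{2r}/2$ extensions. For one of them, the sum in the claim is at most $r^2\gamma^5n^2\le\gamma^4n^2$.
\end{poc}

Fix such a skeleton. Call a vertex of $B_i$ \emph{heavy} if it has more than $\gamma^2n$ neighbours in the union of the sets $B_j$ with $j>i$ and $ij\notin E(H)$. There are at most $\gamma^2n$ heavy vertices in all.

\medskip
\noindent\textbf{Step 3. Closing the gaps.}
Let $J$ be given by Lemma~\ref{lem:ramsey}. Say that two vertices \emph{clash} if they are adjacent and lie in different sets $B_l$. Two entries of one extension never clash.

\begin{claim}\label{cl:gaps}
We can choose an edge $x_{ij}y_{ij}$ for each gap $i<j$ of $J$, with $v_i<x_{ij}\in B_i$ and $v_j>y_{ij}\in B_j$, so that these edges are the only clashes among the chosen vertices.
\end{claim}
\begin{poc}
We close the gaps from left to right. We maintain a family $\mathcal F$ of extensions, restricted to the coordinates $x_i,y_j$ of the gaps $ij$ that are still open, in which no entry clashes with a chosen vertex. Let $\theta=|\mathcal F|/n^p$ be its density, where $p$ is the number of coordinates. We start with the restrictions of all extensions, so $\theta\ge\gamma/2$. Each gap will cost a factor of at most $4$, so that always $\theta\ge4^{-r}\gamma\ge8r\gamma^2$.

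Let $ij$ be the first open gap. Call a vertex \emph{popular} for a coordinate if it appears there in at least $|\mathcal F|/(2n)$ tuples. Popular vertices account for at least half of $\mathcal F$, so each coordinate has at least $\theta n/2$ of them. At least $\theta n/2-\gamma^2n\ge m$ of these are not heavy. Hence there is an edge $x_{ij}y_{ij}$ whose ends are not heavy and are popular for $x_i$ and $y_j$ respectively. Neither end clashes with a previously chosen vertex.

If open gaps remain, we update $\mathcal F$. Let $w\in\{i,j\}$ have no later neighbour in the union of the gaps. Let $z$ be the end of the new edge in $B_w$, and let $z'$ be the other end. Keep the tuples that have $z'$ in its coordinate, and delete the coordinates $x_i,y_j$. The resulting family has density at least $\theta/2$, and none of its entries clashes with $z'$. Each entry lies in $B_w$ or in some $B_l$ with $l>w$ and $wl\notin E(H)$. As $z$ is not heavy, at most $\gamma^2n$ values of each coordinate clash with $z$. Discarding the tuples that contain such a value leaves density at least $\theta/2-2r\gamma^2\ge\theta/4$.
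\end{poc}

Every pair $i<j$ of consecutive elements of $J=\{j_1<\dots<j_t\}$ now has an edge $x_{ij}y_{ij}$, which is either a link of the skeleton or an edge from Claim~\ref{cl:gaps}. Thus
\[
v_{j_1},\ x_{j_1j_2},\ y_{j_1j_2},\ v_{j_2},\ x_{j_2j_3},\ y_{j_2j_3},\ v_{j_3},\ \dots,\ y_{j_{t-1}j_t},\ v_{j_t}
\]
is an increasing path. By Claim~\ref{cl:gaps} and the definitions of a frame and of the sets $B_l$, a chord can only join the two path-neighbours of some $v_j$. Delete $v_j$ whenever this happens. What remains is an induced monotone path with at least two vertices for each element of $J$, so with at least $2k$ vertices. This contradiction proves Theorem~\ref{thm:main}(i).\qed

\section{Lower bound construction for Theorem~\ref{thm:main}}\label{sec:lower}
Let $s=\floor{k/2}$ and $t=\ceil{k/2}\ge2$, so that $st=r-1$. For large $n$, let $d$ be the largest integer with $st\,d^d\le n$. Then $d=(1+o(1))\log n/\log\log n$.

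\medskip
\noindent\textbf{Construction.}
Cut $[-\frac12,\frac12]^d$ into $d^d$ cubical cells of side $1/d$, and let $\Omega=-\Omega$ be the set of their centres. Split $[n]$ as evenly as possible into $st$ intervals, called \emph{parts}, and group these into $s$ \emph{blocks} of $t$ consecutive parts. Give each vertex $u$ a label $\mathbf u\in\Omega$, using the labels as evenly as possible in each part. With $z=n/(st\,d^d)\ge1$, each label occurs between $z/2$ and $2z$ times in each part. Distinct vertices $u,v$ are adjacent in $G$ in exactly the following cases.
\begin{enumerate}
\item They lie in the same part.
\item They lie in different parts of one block, and $|\mathbf u+\mathbf v|^2\le\sqrt d$.
\item They lie in different blocks, and $\langle\mathbf u,\mathbf v\rangle\le\sqrt d$.
\end{enumerate}
Since $4\langle\mathbf u,\mathbf v\rangle\le|\mathbf u+\mathbf v|^2$, any two vertices with $|\mathbf u+\mathbf v|^2\le\sqrt d$ are adjacent, and any two vertices in different parts with $\langle\mathbf u,\mathbf v\rangle>\sqrt d$ are not.

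\begin{claim}
Every induced monotone path $P$ in $G$ has at most $2k-2$ vertices.
\end{claim}
\begin{poc}
The path has at most two vertices in each part and at most $s-1$ edges of type 3. If all its type-2 edges lie in one block, then there are at most $t-1$ of them. In that case $P$ meets at most $s+t-1=k-1$ parts, and we are done.

Otherwise, the first and last type-2 edges $uu'$ and $vv'$, where $u<u'<v<v'$, lie in different blocks. By Cauchy--Schwarz, $\langle\mathbf u+\mathbf u',\mathbf v+\mathbf v'\rangle\le\sqrt d$, so $G$ has an edge between $\{u,u'\}$ and $\{v,v'\}$. As $P$ is induced, $u,u',v,v'$ must be consecutive on $P$. So $P$ has only two type-2 edges and meets at most $s+2$ parts, and each of $u',v$ is the only vertex of $P$ in its part. Hence $|P|\le2(s+2)-2\le2k-2$.
\end{poc}

\begin{claim}
Every biclique in $\overline G$ has size less than $n\exp\big(-\frac19\sqrt{\log n/\log\log n}\big)$.
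\end{claim}
\begin{poc}
Let $S,T$ be disjoint sets of size $b$ with no edge of $G$ between them. Let $A$ be the set of labels of $S$, and let $B$ be the set of negatives of labels of $T$. Each has density at least $b/(2n)$ in $\Omega$, and the distance between them exceeds $d^{1/4}$.

Let $\Phi$ be the standard normal distribution function. Map $\mathbb R^d$ to $\Omega$ by applying $\Phi-\frac12$ to each coordinate and then rounding to the centre of the cell. This map takes Gaussian measure to uniform measure. It increases no distance by more than $1$, because $\Phi$ is $1$-Lipschitz and cells have diameter at most $1$. Lemma~\ref{lem:gauss}, applied to the preimages of $A$ and $B$, gives $b/(2n)\le\exp\big(-(d^{1/4}-1)^2/8\big)$. This implies the claim for large $n$.
\end{poc}

\begin{claim}
We have $\varrho_{st}(\overline G)\ge\eta$ for some $\eta=\eta(k)>0$.
\end{claim}
\begin{poc}
Choose $st$ independent uniform points of $[-\frac12,\frac12]^d$. The vector of their $\binom{st}2$ pairwise inner products is a sum of $d$ independent, identically distributed, centred vectors with covariance matrix $I/144$. By the multivariate central limit theorem, the probability that all these inner products exceed $2\sqrt d$ tends to a positive limit $2p$ that depends only on $k$.

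Rounding the points to $\Omega$ changes each inner product by at most $1/2$. So for large $n$, at least a proportion $p$ of the tuples in $\Omega^{st}$ have all pairwise inner products greater than $\sqrt d$. Each such tuple labels at least $(z/2)^{st}$ independent sets with one vertex in every part. In total $G$ has at least $p\,(n/(2st))^{st}$ independent sets of size $st$.
\end{poc}

The three claims prove Theorem~\ref{thm:main}(ii).\qed

\section{Concluding remarks}\label{sec:remarks}
The exponent obtained in Theorem~\ref{thm:main}(i) is $C=2^{O(k^6)}$, since each of up to $\binom r2$ links costs $4r$ doublings. We have not tried to optimise it. Can $C$ be taken polynomial in $k$?

\end{document}
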